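\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tc}{t_{\mathrm{cyc}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\rv}{\rho_{\mathrm{vac}}}

\begin{document}

\title{Quantized Dynamical Detection of Topological Superfluidity in Short-Lived Atomic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a ramp into a short-lived topological superfluid and back can measure its topological invariant without closing the bulk gap. Two identical spin-orbit-coupled Fermi gases are joined by spin-flip tunneling, whose sign is reversed between the way in and the way out. An operator identity keeps the gap open whenever the tunneling is on, for any potential common to both gases. The cycle pumps an atom-number imbalance equal to the winding number of a single gas, which is read out in the long-lived conventional phase. We prove that the nonadiabatic error falls faster than any power of the ramp time, independently of the system length. With imposed pairing, the proof includes disorder and bounds the effects of temperature and loss. For a uniform gas, it extends to the self-consistent time-dependent Bogoliubov--de Gennes equations under a static stability condition, which we verify at weak coupling. For gapped interacting lattice gases with imposed pairing, a single count of atoms gives Kitaev's $\mathbb{Z}_2$ invariant.
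\end{abstract}

\maketitle

A one-dimensional Fermi gas with pairing, spin-orbit coupling (SOC), and a sufficiently strong Zeeman field is predicted to be a topological superfluid (TSF) with Majorana end modes~\cite{Kitaev,Lutchyn,Oreg,Jiang}. The Raman lasers that create this phase also destroy it by photon scattering. Setiawan, Sengupta, Spielman, and Sau~\cite{Setiawan} therefore proposed to visit it only briefly. Their dip-in-dip-out ramp crosses the topological phase transition (TPT) twice, leaving St\"uckelberg oscillations and Kibble-Zurek (KZ) scaling in the spin-resolved momentum distribution (SRMD). They derived these features in the adiabatic-impulse approximation and found them numerically in self-consistent dynamics. Such round trips have since been analyzed in detail~\cite{Kou,ZhangKou}. Their signals, however, are not quantized. They register a closing gap, from which a change of topology must be inferred, and KZ scaling can even occur without criticality~\cite{Jafari}. Quench methods do give invariants~\cite{Wang,Zhang,Yang,Gong}, but extract them from momentum-resolved precession under a fixed band Hamiltonian. In a superfluid, the quench also sets the pairing field in motion~\cite{Dong}.

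In this Letter, we give a round trip whose outcome is the invariant itself. It uses two copies of the gas and one additional Raman coupling. The system passes on one side of the TPT on the way in and on the other side on the way out. At the turning point the additional coupling vanishes, so each copy has exactly the Hamiltonian under test. We prove quantization to all orders in the ramp rate in three settings: a disordered gas with imposed pairing, a uniform gas with self-consistent pairing, and an interacting lattice gas with imposed pairing.

Two earlier ideas underlie the protocol. Barbarino \textit{et al.}~\cite{Barbarino} prepared a clean Chern insulator without a gap closing by coupling it to a conjugate copy, and noted that the principle covers superconductors. A related gapped route to a Majorana ladder was found in Ref.~\cite{Michen}. Also, a loop around a critical point can act as a Thouless pump~\cite{Thouless,Berg}, and superconducting wires can pump spin and fermion parity~\cite{Teo,Keselman,Ohyama}. The closest example is the phase-biased wire of Keselman \textit{et al.}~\cite{Keselman}. What we add is a loop that stays gapped in an arbitrary potential, the identification of its output with the invariant of one gas, and finite-time error bounds. To our knowledge, no such bound was available for self-consistent pairing.

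We consider two parallel tubes $j=1,2$ with the same potential $V(x)$, the same real pairing $\Delta(x)$, and SOC strength $\alpha>0$. We set $\hbar=k_{\mathrm B}=1$ and use recoil units in error bounds. The Raman lasers provide a Zeeman field $B\cos\theta$ in each tube and the spin-flip tunneling
\begin{equation}
H_\perp=B\sin\theta\int dx\,\big(\psi^\dagger_{1\downarrow}\psi_{2\uparrow}-\psi^\dagger_{1\uparrow}\psi_{2\downarrow}+\mathrm{H.c.}\big).
\end{equation}
For the fields $\psi_\pm=(\psi_1\mp i\psi_2)/\sqrt2$, this term is a Zeeman field $\pm B\sin\theta\,\sigma_y$, and pairing joins $+$ atoms to $-$ atoms. The imbalance $N_+-N_-$ is therefore conserved. With $\Phi=(\psi_{+\uparrow},\psi_{+\downarrow},\psi^\dagger_{-\downarrow},-\psi^\dagger_{-\uparrow})^\top$, the imbalance is $\int dx\,\Phi^\dagger\Phi$ and the Hamiltonian is $\int dx\,\Phi^\dagger\cH\Phi$, up to constants. Here
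\begin{align}
\cH={}&\xi\tau_z+\alpha p\,\tau_z\sigma_z+\Delta\tau_x\nonumber\\
&+B(\cos\theta\,\sigma_x+\sin\theta\,\tau_z\sigma_y),\label{eq:H}
\end{align}
$\xi=p^2/2m+V-\mu$, and $\sigma_a$ and $\tau_a$ are the spin and particle-hole Pauli matrices. At $\theta=0$, this is the single-tube Bogoliubov--de Gennes (BdG) Hamiltonian of Ref.~\cite{Setiawan} with $\Omega_{\mathrm R}=2B$.

The cycle lasts a time $\tc$ and has three stages. First, $B$ rises from $0$ to $B_f$ at $\theta=-\pi/2$. Next, $\theta$ increases to $\pi/2$ at fixed $B_f$. Finally, $B$ returns to $0$, so that the lasers are off at both ends. We take $B$ and $\theta$ to be smooth functions of $s=t/\tc$ whose derivatives all vanish at $s=0,\frac12,1$, with $\theta=0$ only at $s=\frac12$. The subscript $f$ refers to this midpoint. The signal $Q$ is the mean imbalance transported across a point $x=0$ in the bulk. A short spin-independent tunneling pulse converts it into a population difference between the tubes in the region $x>0$.

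The gap is controlled by the matrices
\begin{equation}
S=\tau_y\sigma_z,\qquad G=\sin\theta\,\tau_x-\cos\theta\,S,
\end{equation}
which satisfy $S^2=G^2=1$. The Pauli algebra gives $\{\cH,\tau_x\}=2\Delta+2B\cos\theta\,\tau_x\sigma_x$ and $\{\cH,S\}=2B\sin\theta\,\tau_x\sigma_x$. Hence
\begin{equation}\label{eq:anti}
\{\cH,G\}=2\Delta(x)\sin\theta .
\end{equation}
Suppose that $\Delta(x)\ge\Delta_{\min}>0$. Since $\|\cH\phi\|\|\phi\|\ge|\mathrm{Re}\langle G\phi|\cH\phi\rangle|$, every quasiparticle energy obeys
\begin{equation}\label{eq:gap1}
|E|\ge\Delta_{\min}|\sin\theta| .
\end{equation}
This holds for any $B$ and $V(x)$, with hard walls, and on a lattice. It is a relative of Anderson's theorem~\cite{Anderson} and of the protection of Ising superconductors against in-plane fields~\cite{Mockli}. If the single-tube Hamiltonian $\cH_f$ has a bulk gap $E_f$, the bulk is thus gapped throughout the cycle. For constant $\Delta$, we show in the Supplemental Material~\cite{note} that
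\begin{equation}\label{eq:gap2}
|E|\ge\min(\Delta,E_f)
\end{equation}
at all times. When $E_f\le\Delta$, no path that visits $\cH_f$ can have a larger minimum gap.

The matrix $S$ anticommutes with $\cH_f$, which therefore has an integer winding number~\cite{Tewari,Mondragon}
\begin{equation}\label{eq:nu}
\nu=\tfrac12\Tr\big(FS[\Theta,F]\big),\qquad F=\sgn\cH_f ,
\end{equation}
where $\Theta$ projects on $x>0$. It is the signed number of Majorana modes at one end of a tube~\cite{Graf}. For a uniform continuum gas, $\nu=1$ if $B_f^2>\Delta_f^2+\mu_f^2$, and $\nu=0$ if the inequality is reversed.

We begin with imposed pairing, as supplied by a molecular reservoir~\cite{Jiang}, on an infinite lattice where $p$ and $p^2$ are nearest-neighbor differences. The profiles $V(x,s)$ and $\Delta(x,s)\ge\Delta_{\min}$ may be disordered. We assume that they are bounded together with all $s$ derivatives, that they agree and have vanishing derivatives at $s=0,1$, and that $E_f>0$. The gas starts at temperature $T$ and loses atoms at a uniform rate $\gamma$. Then, for every $n$~\cite{note},
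\begin{equation}\label{eq:res1}
|Q-\nu|\le C_n\tc^{-n}+C\tc e^{-\Delta_{\min}/T}+C\gamma\tc^2 .
\end{equation}
The constants depend on the disorder only through the stated bounds and $E_f$. A trap or walls at a distance $\ell\ge C\tc$ from $x=0$ add only $O(e^{-c\ell})$. The necessary ramp time therefore does not grow with the length of the gas, and the temperature is compared with the conventional gap rather than with $E_f$.

We now let the pairing arise from a contact attraction $g_{\mathrm{1D}}<0$ in each tube, and consider the uniform continuum gas. The density matrix $\rho_k^{ab}=\langle\Phi_k^{b\dagger}\Phi_k^a\rangle$ obeys the time-dependent BdG equation (td-BdGE)
\begin{equation}\label{eq:td}
i\dot\rho_k=[h_k+\boldsymbol\Delta\cdot\bt,\rho_k],\quad
\boldsymbol\Delta=-\lambda\!\int\!\frac{dk}{2\pi}\tr(\bt\rho_k).
\end{equation}
Here $h_k$ is Eq.~\eqref{eq:H} with $V=\Delta=0$, $\bt=(\tau_x,\tau_y)$, and $\lambda=|g_{\mathrm{1D}}|/4$. A state that is invariant under the rotations generated by $N_+-N_-$ has equal pairing in both tubes, so this form is preserved in time. The total density $\widetilde n$ is conserved, and $\mu(t)$ only fixes the gauge. We regularize by a momentum cutoff, which is sent to infinity at the end.

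Our hypothesis concerns only the static problem. Let $\pm E_{+,k}$ and $\pm E_{-,k}$ be the eigenvalues of $\cH$, and let
\begin{equation}\label{eq:W}
W(\Delta,\mu)=\frac{\Delta^2}{2\lambda}+\int\frac{dk}{2\pi}\,(2\xi_k-E_{+,k}-E_{-,k})
\end{equation}
be the grand potential. We assume that the cycle has a smooth branch $\Delta(s)>0$, $\mu(s)$ of locally stable equilibria,
\begin{equation}\label{eq:stab}
\partial_\Delta W=0,\quad \partial_\mu W=-\widetilde n,\quad \partial_\Delta^2W>0,
\end{equation}
with $B_f^2\ne\Delta_f^2+\mu_f^2$. This holds for all sufficiently small $\lambda$, provided that the normal-state Fermi level at $B_f$ is not at a band extremum~\cite{note}. On the direct route $\theta\equiv0$ it fails at every coupling, because $\partial_\Delta^2W=-\infty$ at the TPT (compare the phase separation found in Ref.~\cite{Alberton}).

Start from the self-consistent thermal state. For every $n$, large $\tc$, and small $T$, the solution of the nonlinear td-BdGE then satisfies~\cite{note}
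\begin{equation}\label{eq:res2}
|Q-\nu|\le C_n\big[\tc^{-n}+\tc e^{-\Delta(0)/2T}\big].
\end{equation}
Slow variation of the actual pairing field is not assumed, and the proof keeps all four bands and the uniform amplitude and phase modes.

The invariant can also be read from the SRMD. Stop the cycle at $s=\frac12$ and switch off $B$ at $\theta=0$, at any speed. The final occupations of the $k=0$ states with spin along $\mp x$ obey, in each tube,
\begin{equation}\label{eq:res3}
n_{0,-x}-n_{0,+x}=\nu
\end{equation}
within the error bound of Eq.~\eqref{eq:res2}. This polarization is known to jump at the TPT in equilibrium~\cite{Dong}. The direct round trip leaves it at zero, since $\sigma_x$ is conserved at $k=0$ when $\theta=0$. In our protocol, the tunneling lets it reach its equilibrium value, and the same conservation law then carries it back to the conventional phase.

The $\mathbb Z_2$ part of the signal survives interactions beyond mean-field theory. Return to the lattice with imposed pairing, and add the same bounded, finite-range, parity-conserving interactions to each tube. Extend the cycle so that it starts and ends with all intersite terms off, and start from its ground state, taken to be a product of even-parity states on the sites of each tube. Let the second half retrace the first with $\theta\to-\theta$. We assume that long segments centered at $x=0$, closed into periodic or antiperiodic rings, have a unique ground state and a uniform gap along the cycle. This is guaranteed for weak disorder and weak interactions around a clean gapped cycle~\cite{Hastings,DeRoeck}, but we do not otherwise require weakness. The final number $N_R$ of atoms at $x>0$, in both tubes together, then obeys~\cite{note}
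\begin{equation}\label{eq:res4}
\big|\langle(-1)^{N_R}\rangle-\mathcal M\big|\le C_n\tc^{-n}
\end{equation}
for every $n$, in any open system extending at least $C\tc$ to each side. Here $\mathcal M$ is Kitaev's invariant~\cite{Kitaev} of one tube at $s=\frac12$: the product of its ground-state parities on the two rings. A single measurement thus gives odd $N_R$ for a TSF and even $N_R$ otherwise, with failure probability at most $C_n\tc^{-n}/2$.

The coupling $H_\perp$ is a Raman-assisted spin-flip hopping of the kind proposed for optical Raman lattices~\cite{Liu}. An energy offset between the tubes suppresses ordinary tunneling and lets separate Raman tones, with a common axial recoil, address the intratube and intertube spin flips. For the $^{40}$K parameters of Ref.~\cite{Setiawan}, $B_f=1.56E_r$, $\Delta_f=0.91E_r$, $\mu_f=-0.3E_r$, and $\alpha=2E_r/k_r$, the gap is $E_f\approx0.60E_r$. Thus $\hbar/E_f\approx30~\mu$s, compared with the quoted lifetime of $60$~ms. This is only a comparison of scales: we have not optimized the constants or checked Eq.~\eqref{eq:stab} at that coupling. The tubes must be matched and must start with a common pairing phase. As in Ref.~\cite{Setiawan}, the self-consistent treatment omits disorder and spatial phase fluctuations.

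At the cost of a second tube, the dip-in-dip-out strategy thus yields a quantized number that does not depend on the ramp shape or on any dynamical phase. Gap closings that the direct ramp would meet have no effect on it unless they change the invariant. The proof of Eq.~\eqref{eq:res4} uses only locality, the gap, and the sign reversal of the tunneling, so it applies to other Majorana chains as well.

\onecolumngrid
\vspace{1cm}
\begin{center}
{\bf\large Supplemental Material for ``Quantized Dynamical Detection of Topological Superfluidity in Short-Lived Atomic Systems''}
\end{center}
\setcounter{secnumdepth}{3}
\setcounter{equation}{0}
\renewcommand{\theequation}{S-\arabic{equation}}

Throughout, $\ve=1/\tc$, a dot denotes $\partial_t=\ve\partial_s$, and $c,C$ are positive constants that may depend on the order $n$.

\section{Gap Along the Cycle}

The rotation $R=\exp(-i\theta\tau_z\sigma_z/2)$ commutes with the first two terms of Eq.~\eqref{eq:H}, and
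\begin{equation}
R\sigma_xR^\dagger=\cos\theta\,\sigma_x+\sin\theta\,\tau_z\sigma_y,\qquad
R^\dagger\tau_xR=\cos\theta\,\tau_x-\sin\theta\,S,\qquad RSR^\dagger=-G .
\end{equation}
Take $\Delta$ constant and $V-\mu$ static. In the second stage, with $u=\Delta(1-\cos\theta)\in[0,\Delta]$,
\begin{equation}
R^\dagger\cH R=(\cH_f-u\tau_x)-\Delta\sin\theta\,S .
\end{equation}
The two terms anticommute. With $E_*=\min(\Delta,E_f)$, it follows that
\begin{equation}
\cH^2\ge[\max(E_*-u,0)]^2+u(2\Delta-u).
\end{equation}
For $u\le E_*$, the right side is $E_*^2+2u(\Delta-E_*)\ge E_*^2$. For $u>E_*$, it is at least $u^2>E_*^2$. In the other two stages, Eq.~\eqref{eq:gap1} gives $|E|\ge\Delta$. This proves Eq.~\eqref{eq:gap2}. For general profiles, the gap is at least $E_f-C|s-\frac12|$ near the midpoint and is bounded by Eq.~\eqref{eq:gap1} elsewhere, so it is again uniformly positive.

\section{Superadiabatic Expansion}\label{sec:super}

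We use Nenciu's construction~\cite{Nenciu}, allowing the Hamiltonian to be a formal series $H=\sum_j\ve^jH_j(s)$ with $H_0$ gapped. Let $P_0$ project on the negative spectrum of $H_0$. We seek $P=\sum_j\ve^jP_j$ with $P^2=P$ and $i\ve\partial_sP=[H,P]$. At order $j\ge1$,
\begin{subequations}
\begin{align}
P_0P_j+P_jP_0-P_j&=-\sum_{l=1}^{j-1}P_lP_{j-l},\label{eq:diag}\\
[H_0,P_j]&=Y_j\equiv i\partial_sP_{j-1}-\sum_{l=1}^{j}[H_l,P_{j-l}].\label{eq:off}
\end{align}
\end{subequations}
The diagonal blocks of Eq.~\eqref{eq:diag} with respect to $P_0$ fix those of $P_j$. The off-diagonal blocks of Eq.~\eqref{eq:off} fix the rest of $P_j$ to be
\begin{equation}
\oint\frac{dz}{2\pi i}\,(H_0-z)^{-1}[P_0,Y_j](H_0-z)^{-1},
\end{equation}
where the contour encloses the negative spectrum.

The remaining blocks hold automatically. The series $P^2-P$ commutes with $P$, so its lowest nonzero coefficient would be block diagonal, and those blocks have been set to zero. Likewise, $r=i\ve\partial_sP-[H,P]$ obeys $r=Pr+rP$, so its lowest nonzero coefficient would be off diagonal.

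From now on, $H$ is the series truncated at order $n$, and $P$ is the spectral projector of $\sum_{j\le n}\ve^jP_j$ onto its spectrum near $1$. The projector differs from that sum by $O(\ve^{n+1})$, and
\begin{equation}\label{eq:r}
i\dot P=[H,P]+r,\qquad r=O(\ve^{n+1}).
\end{equation}
Wherever all derivatives of $H_0$ vanish, and the $H_{j\ge1}$ vanish with their derivatives, we have $P=P_0$.

\section{Pumped Imbalance}\label{sec:pump}

Here $H=H_0=\cH$ is the lattice Hamiltonian. The use of superadiabatic projectors to remove power-law corrections to quantized transport follows Ref.~\cite{Klein}. Call an operator local if its matrix elements decay exponentially with distance. Resolvents and gapped spectral projectors of local operators are local~\cite{Combes}, so $P$ is local. For local $A$, the derivation $DA=[\Theta,A]$ gives a trace-class operator with zero diagonal, and hence $\Tr DA=0$.

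The current across $x=0$ is $I=-iDH$. Since $\Tr D(HP)=0$ and $DP$ is off diagonal with respect to $P$,
\begin{equation}\label{eq:current}
\Tr(PI)=i\Tr(H\,DP)=i\Tr\big([[H,P],P]\,DP\big)=\Tr\big(P[\dot P,DP]\big)-i\Tr\big([r,P]\,DP\big).
\end{equation}
The imbalance carried by $P$ is therefore $\mathcal C[P]+O(\ve^n)$, where $\mathcal C[P]=\oint ds\,\Tr(P[\partial_sP,DP])$.

The quantity $\mathcal C$ is unchanged by a smooth deformation $P(s,u)$ of the loop. To see this, sum $\Tr\partial_1(P[\partial_2P,\partial_3P])$ over cyclic permutations of $(\partial_u,\partial_s,D)$. The second derivatives cancel. What remains is $3\Tr(\partial_uP[\partial_sP,DP])$, which vanishes because each factor is off diagonal. In the sum, the term with $\partial_1=D$ is zero and the term with $\partial_1=\partial_s$ integrates to zero. Thus $\partial_u\mathcal C=0$, and in particular $\mathcal C[P]=\mathcal C[P_0]$.

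To evaluate it, define the flat-band loop
\begin{equation}
F_\theta=R\widetilde FR^\dagger,\qquad \widetilde F=\cos\theta\,F-\sin\theta\,S .
\end{equation}
It satisfies $F_\theta^2=1$, $F_{\pm\pi/2}=\tau_x$, and $\{F_\theta,G\}=2\sin\theta$. By Eq.~\eqref{eq:anti}, the interpolation $(1-u)\cH+uF_\theta$ is gapped for $\theta\ne0$ and $0\le u\le1$. At $\theta=0$ it equals $(1-u)\cH_f+u\sgn\cH_f$, which is also gapped. Hence
\begin{equation}
\mathcal C[P_0]=\mathcal C\big[\tfrac12(1-F_\theta)\big]=\frac14\int_{-\pi/2}^{\pi/2}d\theta\,\Tr\big(\partial_\theta F_\theta\,F_\theta\,DF_\theta\big).
\end{equation}
The derivative of $R$ contributes a multiple of $\Tr D(\tau_z\sigma_z\widetilde F)=0$. Since $\partial_\theta\widetilde F\,\widetilde F=FS$ and $D\widetilde F=\cos\theta\,DF$, we obtain
\begin{equation}\label{eq:Cnu}
\mathcal C[P_0]=\frac14\int_{-\pi/2}^{\pi/2}d\theta\,\cos\theta\,\Tr(FS\,DF)=\nu .
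\end{equation}

The true state obeys $\dot\rho=-i[H,\rho]-\gamma(\rho-\rv)$, where $\rv=(1-\tau_z)/2$ describes the vacuum. Initially, $\|\rho-P\|\le e^{-\Delta_{\min}/T}$ by Eq.~\eqref{eq:gap1}. Because $\|\rho-\rv\|\le1$, Duhamel's formula gives
\begin{equation}
\|\rho(t)-P(t)\|\le e^{-\Delta_{\min}/T}+Ct\ve^{n+1}+\gamma t .
\end{equation}
Multiplying by the trace norm of $I$, integrating over time, and relabeling $n$ proves Eq.~\eqref{eq:res1}. Loss of imbalance that has already been transported changes the measured signal by a further $O(\gamma\tc^2)$.

For a trap, compare both the trapped and the infinite system with their common restriction to $|x|<\ell$. All three initial Hamiltonians obey Eq.~\eqref{eq:gap1}. The resolvent identity and the Combes-Thomas bound~\cite{Combes} then show that their ground-state projectors agree on $|x|<\ell/2$ up to $O(e^{-c\ell})$. The propagation speed is bounded by the hopping amplitudes alone. For $\ell\ge C\tc$, the evolved current operators thus coincide, and are confined to that region, to the same accuracy. The thermal and loss estimates are unchanged.

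In a uniform system, $D\to i\partial_k$ and $\Tr\to\int dk\,\tr/2\pi$. Equation~\eqref{eq:Cnu} also holds in the uniform continuum, because $\cH_k/(1+k^2)$ is a gapped trigonometric polynomial in $\kappa=2\arctan k$, and thus a lattice Hamiltonian. Equation~\eqref{eq:nu} becomes the winding number of the determinant of $\tau_z\cH_f$ restricted to $S=1$. On that subspace $\tau_y=\sigma_z$, so the determinant is
\begin{equation}
\det\big[\xi_k+(\alpha k+i\Delta_f)\sigma_z+B_f\tau_z\sigma_x\big]_{S=1}=\xi_k^2-(\alpha k+i\Delta_f)^2-B_f^2 .
\end{equation}
It crosses the real axis only at $k=0$, where it equals $\mu_f^2+\Delta_f^2-B_f^2$. This gives the values of $\nu$ quoted in the main text.

\section{Self-Consistency Condition}\label{sec:sc}

We construct an approximate solution of Eq.~\eqref{eq:td} and control its distance from the true solution by an almost conserved energy. Adiabatic theorems for other nonlinear equations are given in Refs.~\cite{Gang,Fermanian}. Write $\langle A\rangle_X=\int_{|k|<\Lambda}dk\,\tr(A_kX_k)/2\pi$. With the cutoff $\Lambda$, the td-BdGE is an ordinary differential equation for continuous matrix functions of $k$. It preserves $0\le\rho_k\le1$, so solutions exist for all times.

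Perturbation theory gives $\partial_\mu^2W<0$, so Eq.~\eqref{eq:stab} makes the Hessian of $W$ invertible. The static branch therefore persists for large $\Lambda$. It is a closed loop because the equilibrium at $B=0$ is unique (Sec.~\ref{sec:weak}). All constants below are independent of $\Lambda$, and $O(k^{-2})$ means a bound by $C/(1+k^2)$.

\textit{Approximate solution.} Apply Sec.~\ref{sec:super} with $H_0$ on the static branch and $H_j=\Delta_j\tau_x-\mu_j\tau_z$. Then $P_j=\Delta_j\partial_\Delta P_0+\mu_j\partial_\mu P_0$ plus terms fixed at lower orders. The requirements $\Delta_j+\lambda\langle\tau_x\rangle_{P_j}=0$ and $\langle\tau_z\rangle_{P_j}=0$ are two linear equations for $(\Delta_j,\mu_j)$. Up to rescaling of its rows, their matrix is the Hessian of $W$, so they have a unique smooth solution. By induction, all corrections vanish with their derivatives at $s=0,\frac12,1$.

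At large $k$, the matrices $P_0-\rv$ and $P_{j\ge1}$ and their derivatives are $O(k^{-2})$. The correction that makes the truncated sum a projector is controlled by products of two $P_{j\ge1}$, so it is $O(\ve^{n+1}k^{-4})$. Hence $r=O(\ve^{n+1}k^{-2})$.

Let $\Delta^{(n)}$ be the pairing in $H$, and define the mismatch $\mathbf e=-\lambda\langle\bt\rangle_P-(\Delta^{(n)},0)$. By construction, $e_x$ and $\langle\tau_z\rangle_{P-\rv}-\widetilde n$ are $O(\ve^{n+1})$ together with their $s$ derivatives. The same holds for $e_y$, because Eq.~\eqref{eq:r} gives $\partial_t\langle\tau_z\rangle_P=2\Delta^{(n)}\langle\tau_y\rangle_P-i\langle\tau_z\rangle_r$.

\textit{Distance to the true solution.} Define
\begin{equation}
w=[r,P]=O(\ve^{n+1}k^{-2}),\qquad K=i[\dot P,P]=O(\ve k^{-2}),\qquad H_d=H+w-K .
\end{equation}
Since $i\dot P=[H+w,P]=[K,P]$, the matrix $H_d$ commutes with $P$. For small $\ve$, it is negative on the range of $P$ and positive on that of $P^\perp=1-P$, with $c(1+k^2)\le|H_d|\le C(1+k^2)$. Differentiating $[H_d,P]=0$ shows that $H_d'\equiv\dot H_d+i[K,H_d]$ also commutes with $P$. It is $O(\ve)$ uniformly in $k$.

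Split $\delta=\rho-P$ into $\delta_+=P^\perp\delta P^\perp\ge0$, $\delta_-=P\delta P\le0$, and the off-diagonal part $X$. Set
\begin{equation}
y^2=\langle H_d\rangle_\delta=\langle|H_d|\rangle_{\delta_+-\delta_-},\qquad \|X\|_*^2=\langle|H_d|\rangle_{X^2}.
\end{equation}
The inequality $\rho^2\le\rho$ is equivalent to $\delta^2\le\delta_+-\delta_-$. For $y\le1$, this and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:norms}
\|X\|_*\le y,\qquad \int dk\,(1+k^2)\|\delta_\pm\|\le Cy^2,\qquad \int dk\,\|\delta\|\le Cy .
\end{equation}

\textit{Gauge.} Since $\langle\tau_x\rangle_{P_0}=-\Delta/\lambda$, we can fix $k_0$ such that $\int_{|k|<k_0}dk\,\tr(\tau_xP_0)$ stays away from zero. While $y$ is small, we rotate $\rho$ by $e^{-i\varphi(t)\tau_z}$ so that
\begin{equation}
\mathcal L(\delta)\equiv\int_{|k|<k_0}dk\,\tr(\tau_y\delta)=0 .
\end{equation}
This changes neither the current nor the SRMD. The td-BdGE becomes
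\begin{equation}\label{eq:delta}
\dot\delta=-i[H_d+K,\delta]-i[A-w,\rho],\qquad A=\mathbf a\cdot\bt+b\tau_z,\qquad \mathbf a=\mathbf e-\lambda\langle\bt\rangle_\delta ,
\end{equation}
where $b(t)$ is set by the gauge. In the condition $\mathcal L(\dot\delta)=0$, the coefficient of $b$ is $2\int_{|k|<k_0}dk\,\tr(\tau_x\rho)$, which stays away from zero. Therefore $|\mathbf a|+|b|\le C(y+\ve^{n+1})$.

\textit{Energy.} Equation~\eqref{eq:delta} and $[H_d,\rho]=[H_d,\delta]$ give
\begin{subequations}
\begin{align}
\partial_t\tr(H_d\delta)&=\tr(H_d'\delta)+i\tr\big((A-w)[H_d,\delta]\big),\\
\tr(A\dot\delta)&=-i\tr\big(A[H_d+K,\delta]\big)+i\tr\big(A[w,\rho]\big).
\end{align}
\end{subequations}
The terms containing $A[H_d,\delta]$, which carry no factor of $\ve$, cancel in the sum. Only $\delta_\pm$ contribute to $\tr(H_d'\delta)$. By Eq.~\eqref{eq:norms}, the summed right sides integrate over $k$ to $O(\ve y^2+\ve^{n+1}y+\ve^{2n+2})$. On the left,
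\begin{equation}
\langle A\rangle_{\dot\delta}=\mathbf a\cdot(\dot{\mathbf e}-\dot{\mathbf a})/\lambda+b\,\partial_t\langle\tau_z\rangle_\delta .
\end{equation}
Here $\partial_t\langle\tau_z\rangle_\delta=O(\ve^{n+2})$, because the true density is conserved. Consequently,
\begin{equation}\label{eq:Edot}
\mathcal E\equiv y^2-\frac{|\mathbf a|^2}{2\lambda}\qquad\text{obeys}\qquad|\dot{\mathcal E}|\le C\ve\,(y^2+\ve^{2n}).
\end{equation}

\textit{Lower bound on the energy.} Consider the real Hilbert space of off-diagonal Hermitian $X$ with norm $\|X\|_*$. Let $v_x$ and $v_y$ represent the functionals $\langle\tau_x\rangle_X$ and $\langle\tau_y\rangle_X$. At $\ve=0$, their elements between positive- and negative-energy states $p,h$ are $2(\tau_a)_{ph}/(E_p-E_h)$. Thus $v_a=-2\partial P_0/\partial\Delta_a$, and their Gram matrix is twice the static susceptibility $\chi_{ab}=-\partial\langle\tau_a\rangle_{P_0}/\partial\Delta_b$.

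Gauge invariance and the gap equation give $\chi_{xy}=0$ and $\lambda\chi_{yy}=1$. Stability gives $\lambda\chi_{xx}=1-\lambda\partial_\Delta^2W<1$. The form $\|X\|_*^2-\frac\lambda2|\langle\bt\rangle_X|^2$ is therefore nonnegative, and vanishes only along the gauge rotation $v_y$. Our choice of $k_0$ ensures that $\mathcal L(v_y)\ne0$, so
\begin{equation}
\|X\|_*^2-\tfrac\lambda2|\langle\bt\rangle_X|^2+\mathcal L(X)^2\ge c\|X\|_*^2,\qquad 0<c<1 .
\end{equation}
The best constant depends continuously on the Gram matrix of the three functionals. The inequality thus holds uniformly in $s$, for small $\ve$ and large $\Lambda$.

By Eq.~\eqref{eq:norms}, $\mathcal L(X)=-\mathcal L(\delta_++\delta_-)=O(y^2)$ and $\mathbf a=-\lambda\langle\bt\rangle_X+O(y^2+\ve^{n+1})$. Using $\|X\|_*\le y$, we find for small $y$ that
\begin{equation}\label{eq:coerc}
\mathcal E\ge\tfrac c2y^2-C\ve^{2n+2}.
\end{equation}
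Equations~\eqref{eq:Edot} and \eqref{eq:coerc}, with Gronwall's inequality on $0\le t\le1/\ve$, give
\begin{equation}\label{eq:y}
y(t)\le C\,[y(0)+\ve^n].
\end{equation}
By continuity, $y$ never leaves the small range assumed above.

\textit{Initial state and current.} The initial thermal state has $\tr(\tau_y\rho_k)=0$, so it satisfies the gauge condition. Thermal corrections to the gap and number equations are $O(e^{-\Delta(0)/T})$. Since the Hessian is invertible, so are the shifts of $\Delta$ and $\mu$. The quasiparticle energy density is of the same order, whence $y(0)\le Ce^{-\Delta(0)/2T}$.

The current operator is $\partial_kH=(k/m)\tau_z+\alpha\tau_z\sigma_z$, and the off-diagonal part of $\tau_z$ is $O(k^{-2})$. Equation~\eqref{eq:norms} then gives $|\langle\partial_kH\rangle_\delta|\le Cy$. The imbalances carried by $\rho$ and by $P$ thus differ by at most $C\tc[y(0)+\ve^n]$.

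For $P$, the argument of Sec.~\ref{sec:pump} applies up to boundary terms at $k=\pm\Lambda$. The boundary term in Eq.~\eqref{eq:current} is $[\tr(HP)]_{-\Lambda}^{\Lambda}/2\pi$. It is $O(\Lambda^{-2})$, because $\tr(HP)$ differs by $O(k^{-2})$ from the ground-state energy of $H_k$, which is even in $k$. The boundary term in the deformation from $P$ to $P_0$ is $O(\Lambda^{-4})$. As $\Lambda\to\infty$, $P$ therefore carries $\nu+O(\ve^n)$. Relabeling $n$ proves Eq.~\eqref{eq:res2}.

\section{Spin-Resolved Momentum Distribution}

At $k=0$, Eqs.~\eqref{eq:delta} and \eqref{eq:y} give $\|\delta(t)\|\le\|\delta(0)\|+C\tc[y(0)+\ve^n]$, with $\|\delta(0)\|=O(e^{-\Delta(0)/T})$. At $s=\frac12$ we have $P=P_0$, and the $k=0$ energies are $B_f\sigma_x\pm(\Delta_f^2+\mu_f^2)^{1/2}$. Both negative levels have $\sigma_x=-1$ if $\nu=1$, and they have opposite $\sigma_x$ if $\nu=0$. The two tubes have equal occupations, so
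\begin{equation}
n_{0,-x}-n_{0,+x}=-\tfrac12\tr(\sigma_x\rho_{k=0})=\nu+O(\|\delta_{k=0}\|).
\end{equation}
At $\theta=0$, the matrix $\sigma_x$ commutes with the $k=0$ Hamiltonian for arbitrary $B(t)$, $\mu(t)$, and $\boldsymbol\Delta(t)$. The return ramp therefore leaves this value unchanged, which proves Eq.~\eqref{eq:res3}.

\section{Remarks on the Stability Condition}\label{sec:weak}

Set $Y=\Delta^2$, $g^2=\alpha^2k^2+B^2\sin^2\theta$, and $\zeta=\xi_k^2-\alpha^2k^2-B^2$. A spin rotation about $x$ turns $\cH_k$ into the single-tube Hamiltonian with SOC energy $g$ and Zeeman field $B\cos\theta$. Its spectrum gives
\begin{equation}
f\equiv E_{+,k}+E_{-,k}=\sqrt2\,\big(\xi_k^2+\alpha^2k^2+B^2+Y+\sqrt{\mathcal D}\big)^{1/2},\qquad \mathcal D=(\zeta+Y)^2+4Yg^2,
\end{equation}
and hence
\begin{equation}\label{eq:fYY}
\partial_Y^2f=-\frac{4g^2(g^2+\zeta)}{f\mathcal D^{3/2}}-\frac{(1+\partial_Y\sqrt{\mathcal D})^2}{f^3}.
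\end{equation}
At a solution of the gap equation, $\partial_\Delta^2W=4Y\partial_Y^2W$, where $\partial_Y^2W=-\int dk\,\partial_Y^2f/2\pi$.

In the first and third stages, $f=\sum_\pm[(\xi_k\pm g)^2+Y]^{1/2}$ is strictly concave in $Y$. Thus $W+\mu\widetilde n$ is strictly convex in $Y$ and strictly concave in $\mu$. Its maximum over $\mu$ tends to $+\infty$ as $Y\to\infty$, since the integral in Eq.~\eqref{eq:W} is $O(Y^{3/4})$ at $\mu=0$. The slope of this maximum tends to $-\infty$ as $Y\to0$, by the Cooper divergence at the Fermi points. Equation~\eqref{eq:stab} therefore has exactly one solution for every $\lambda>0$.

In the second stage, $\zeta$ does not depend on $\theta$. Suppose that the normal-state Fermi level $\mu_F$ is not at a band extremum. The zeros of $\zeta$, which are the Fermi points, are then simple and lie at $k\ne0$. Near them, $g^2$ and $g^2+\zeta$ are bounded below and $\mathcal D\le C(\zeta^2+Y)$, so $-\partial_Y^2f\ge c(\zeta^2+Y)^{-3/2}$. All other momenta contribute $O(1)$ to the integral. Hence $\partial_Y^2W\ge c/Y$ on a small rectangle $0<Y\le Y_0$, $|\mu-\mu_F|\le\delta\mu$, independent of $\theta$ and $\lambda$.

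The function $W+\mu\widetilde n$ has a saddle point on the closed rectangle, and for small $\lambda$ it is interior. Indeed, $\partial_YW\to-\infty$ as $Y\to0$, while $\partial_YW>0$ at $Y_0$ for small $\lambda$. For small $Y_0$, the densities at $\mu_F\pm\delta\mu$ lie on opposite sides of $\widetilde n$. The saddle is unique by strict convexity and concavity, and smooth in $\theta$ by the implicit function theorem. At $\theta=\pm\pi/2$ it joins the unique solution found above. As $\lambda\to0$, we have $\Delta_f\to0$ and $\mu_f\to\mu_F\ne\pm B_f$, so the midpoint is gapped. This verifies the hypothesis at weak coupling, with $\nu=1$ exactly when $|\mu_F|<B_f$.

On the direct route, take $\theta=0$ and $B^2=\Delta^2+\mu^2$ with $\Delta>0$. Near $k=0$, $\mathcal D\simeq4\alpha^2\Delta^2k^2$ and $g^2+\zeta\simeq-\Delta^2$. The first term of Eq.~\eqref{eq:fYY} behaves as $1/(2f\alpha\Delta|k|)$, and the second is bounded. Thus $\partial_\Delta^2W=-\infty$.

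\section{Interactions and Fermion Parity}

Let $\Pi_1$ be the fermion parity of tube 1, and let $\Pi_R=(-1)^{N_R}$. Conjugation by $\Pi_1$ reverses only the tunneling, so the many-body Hamiltonian obeys $H(1-s)=\Pi_1H(s)\Pi_1$. Write $H_+=H$, and let $H_-$ be obtained by conjugating with $\Pi_R$ the terms that cross $x=0$. On a ring of $L$ sites, these are the two boundary conditions. They share the initial product state $\Psi_0$. We denote their evolution operators by $U_\pm$.

\textit{Geometric phase.} Let $\mathcal T$ be parallel transport of the ground state of $H_\pm$ over the first half of the cycle. Transport over the second half is $\Pi_1\mathcal T^{-1}\Pi_1$. At $s=\frac12$ the tubes are decoupled, so $\mathcal T\Psi_0$ has $\Pi_1=p_\pm$, the single-tube ground-state parity. Since $\Pi_1\Psi_0=\Psi_0$,
\begin{equation}
\Pi_1\mathcal T^{-1}\Pi_1\mathcal T\,\Psi_0=p_\pm\Psi_0 .
\end{equation}
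The Berry phase factors are thus $p_\pm$, and their product is $\mathcal M$.

\textit{Finite time.} We use the dressing lemma of the many-body adiabatic theorem~\cite{BDF,Monaco}, which was applied to charge transport in Ref.~\cite{BDFL}. Its proof rests on Lieb-Robinson bounds, which hold for all parity-conserving finite-range fermionic interactions~\cite{NSY}. Consider a smooth finite-range Hamiltonian with a uniformly gapped ground-state projector $\mathcal P(s)$. The lemma provides Hermitian sums of quasilocal terms $X_1,\dots,X_n$, independent of $\ve$ and vanishing wherever all derivatives of $H$ vanish. With $\mathcal V=\exp(i\sum_j\ve^jX_j)$, the projector $\mathcal V\mathcal P\mathcal V^\dagger$ evolves exactly under $H+\mathcal R$, where $\|\mathcal R\|\le CL\ve^{n+1}$.

Under $H+\mathcal R$, the state $\Psi_0$ returns to itself, multiplied by its Berry factor and by $\exp(-i\int dt\,\langle H_{\mathrm{eff}}\rangle)$. Here $H_{\mathrm{eff}}=\mathcal V^\dagger(H+\mathcal R)\mathcal V-i\mathcal V^\dagger\dot{\mathcal V}$, and the expectation is taken in the instantaneous ground state. Nested commutators of quasilocal sums have norm $O(L)$, so $\langle H_{\mathrm{eff}}\rangle$ is a polynomial of degree $n$ in $\ve$ up to $O(L\ve^{n+1})$. Its linear coefficient is $-i\langle[X_1,H]\rangle=0$. Removing $\mathcal R$ changes the final state by $O(L\ve^n)$. On the ring, therefore,
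\begin{equation}\label{eq:ring}
\langle\Psi_0|U_+^\dagger U_-|\Psi_0\rangle=\mathcal M\,e^{i\phi(\tc)}+O(L\tc^{-n}),\qquad
\phi(t)=c_{-1}t+\sum_{j=1}^{n-1}c_jt^{-j}.
\end{equation}
The coefficients are real and may depend on $L$, but $\phi$ has no constant term.

\textit{Removal of the phase.} On an open chain, $U_-=\Pi_RU_+\Pi_R$ and $\Pi_R\Psi_0=\Psi_0$. The overlap in Eq.~\eqref{eq:ring} is then the final expectation value $\langle\Pi_R\rangle$, which is real. The operator $U_+^\dagger U_-$ is generated by $U_+^\dagger(H_--H_+)U_+$, the Heisenberg evolution of an operator located at $x=0$. By the Lieb-Robinson bound, the overlap is the same up to $O(e^{-c\tc})$ for any two systems that agree on $|x|\le C\tc$.

Fix a large $L$, and let $\tc$ range over $[\sqrt L,2\sqrt L]$. The ring overlap is then real up to an exponentially small error, so $\sin\phi=O(\tc^{2-n})$ on this whole interval. For $n>2$, continuity gives one integer $m$ with $\phi-\pi m=O(\tc^{2-n})$ throughout.

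As a function of $\tc/\sqrt L\in[1,2]$, $\phi-\pi m$ lies in a fixed finite-dimensional space of Laurent polynomials. All norms on this space are equivalent, so its constant coefficient $-\pi m$ is also $O(\tc^{2-n})$. Hence $m=0$, and $\langle\Pi_R\rangle=\mathcal M+O(\tc^{2-n})$. The intervals for consecutive $L$ overlap, so $\mathcal M$ is independent of $L$ for large $L$, and all large $\tc$ are covered. Relabeling $n$ proves Eq.~\eqref{eq:res4}.

\end{document}
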